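\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}

\title{Existence of polysymplectic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the existence problem for $k$-polysymplectic structures, $k\geq2$, on closed orientable manifolds. These structures satisfy the $h$-principle in every cohomology class, and for $k\geq3$ they exist on every manifold of dimension $n\geq2$. For $k=2$ the answer depends on $n$ modulo $4$. If $n$ is even, a structure always exists. If $n\equiv1$, it exists if and only if the manifold has two independent vector fields. If $n\equiv3$, it exists if and only if an explicit polynomial in the Stiefel--Whitney classes vanishes. As an application, we determine which principal torus bundles over closed orientable manifolds have a $k$-contact connection.
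\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Deciding which manifolds carry a given geometric structure is one of the basic problems of differential geometry. For symplectic structures on open manifolds it was solved by Gromov \cite{Gr}, who showed that the existence of a nondegenerate $2$-form is the only requirement. On closed manifolds there is also a cohomological condition, and in dimension four there are further obstructions coming from gauge theory \cite{Ta}.

The vector-valued version of a symplectic form is a \emph{$k$-polysymplectic structure}, that is, a family of $k$ closed $2$-forms with no common kernel. It was introduced by G\"unther \cite{Gu} in order to describe first order field theories (see also Awane \cite{Aw}). The usual compact examples come from symplectic manifolds and from symmetry. They include the orbits of a compact Lie group in a product of copies of the dual of its Lie algebra, and the quotients obtained by reduction \cite{Bl,Gu,MRSV}. All the forms may be exact on a closed manifold, so the cohomological condition of the symplectic case disappears. To our knowledge, it has not been determined which manifolds are $k$-polysymplectic. For the related $k$-contact structures \cite{GGMRR}, necessary topological conditions are given in \cite{LRS}.

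Several neighbouring problems have been treated by convex integration. Gromov constructed independent divergence-free vector fields \cite{Gr}, which covers our problem on orientable $3$-manifolds. McDuff \cite{Mc} proved the $h$-principle for closed $2$-forms of maximal rank in odd dimensions. Pairs of $2$-forms appear in the $h$-principles for distributions of corank two of Mart\'{\i}nez-Aguinaga and del Pino \cite{MP} and of Jovanovic and Zelenko \cite{JZ}. An $h$-principle, however, only replaces the geometric question by a homotopical one. The model for a complete answer to a question of the second kind is the classification of the manifolds with two independent vector fields, due to Thomas, Atiyah and Dupont, among others \cite{AD,Th}.

Our purpose is to carry out both steps for polysymplectic structures. We prove the $h$-principle for all $k\geq2$, and deduce that for $k\geq3$ there is no obstruction at all. The main case is $k=2$, where a generic pair of forms has a common kernel along a curve. On a closed orientable manifold $M$ of dimension $n\geq2$, we show that a $2$-polysymplectic structure exists, in any prescribed cohomology class, precisely in the following cases:
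\begin{itemize}
\item $n$ is even;
\item $n\equiv1\pmod4$ and $M$ has two independent vector fields;
\item $n\equiv3\pmod4$ and the class $\kappa(M)\in H^{n-1}(M;\Z_2)$ of \eqref{kappaodd} vanishes.
\end{itemize}
We obtain a complete obstruction by adapting Koschorke's singularity method \cite{Ko}. It is the Euler class of the sum of two copies of a vector bundle. We evaluate it using the fact that, for an oriented bundle of odd rank, the Euler class of such a sum vanishes in complex $K$-theory and is divisible by $\eta^2$ in real $K$-theory.

The paper is organized in the following way. In Section \ref{sec2} we recall the definitions, find a necessary condition and give an orientable manifold which violates it. Section \ref{sec3} contains the $h$-principle. The main results are in Section \ref{sec4}, where we first construct the obstruction in general, then compute it for orientable manifolds, and finally discuss some examples. Section \ref{sec5} gives the application to $k$-contact structures. The facts we need from $K$-theory are collected in Appendix \ref{app}.

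In what follows, $M$ is a smooth connected manifold without boundary, of dimension $n\geq2$, with a fixed Riemannian metric. We write $T=TM$ and $w_i=w_i(T)$. A vector bundle and its pull-backs are denoted by the same letter, and $2\xi$ stands for $\xi\oplus\xi$.

\section{Almost polysymplectic structures: a first obstruction}\label{sec2}

\subsection{Polysymplectic and almost polysymplectic manifolds}

\begin{definition}
An {\rm almost $k$-polysymplectic structure} on $M$ is a family $\omega=(\omega^1,\dots,\omega^k)$ of $2$-forms such that
\[
\bigcap_{A=1}^k\ker\omega^A=0
\]
at every point. If the forms are closed, $\omega$ is a {\rm $k$-polysymplectic structure}, and its {\rm class} is $[\omega]\in H^2(M;\R^k)$.
\end{definition}

Let $V$ be a vector space of dimension $n$. We denote by $\Sigma$ (resp.\ $\Sigma'$) the set of elements of $(\Lambda^2V^*)^k$ whose common kernel has dimension at least one (resp.\ two). These are closed semialgebraic sets. The same letters are used for the corresponding subsets of $(\Lambda^2T^*M)^k$.

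\begin{lemma}\label{codim}
The codimension of $\Sigma$ is at least $(k-1)(n-1)$. If $k=2$, the codimension of $\Sigma'$ is at least $2n-2$.
\end{lemma}

\begin{proof}
A given line lies in the kernel of a $2$-form when $n-1$ independent linear equations hold, and lines depend on $n-1$ parameters. For a plane there are $2n-3$ equations and $2(n-2)$ parameters.
\end{proof}

\begin{prop}\label{three}
If $k\geq3$, every manifold $M$ has an almost $k$-polysymplectic structure.
\end{prop}

\begin{proof}
If $n\geq3$ then $(k-1)(n-1)>n$. If $n=2$ then $\Sigma=\{0\}$ has codimension $k>2$. In both cases a generic section of $(\Lambda^2T^*M)^k$ misses $\Sigma$.
\end{proof}

\subsection{Pairs of forms: a counterexample}\label{first}

Suppose now that $M$ is closed and $k=2$. Let $\pi\colon P\to M$ be the bundle of lines in $T$, let $L$ be the tautological line bundle on $P$, and put $x=w_1(L)$. The vertical tangent bundle of $P$ is $\xi=\mathrm{Hom}(L,L^\perp)$, so that
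\begin{equation}\label{bundles}
\xi\oplus\R\cong L\otimes T,\qquad TP\cong T\oplus\xi .
\end{equation}
A $2$-form corresponds to a skew endomorphism of $T$, which sends every line into its orthogonal complement. Thus a pair $\omega=(\omega^1,\omega^2)$ defines a section $s_\omega$ of $2\xi$. The zeros of $s_\omega$ are the lines contained in $\ker\omega^1\cap\ker\omega^2$.

Write formally
\[
F(t)=\sum_{i=0}^n w_it^{n-i}=\prod_{j=1}^n(t+t_j),
\]
and let $s_i=\sum_jt_j^i\in H^i(M;\Z_2)$ be the Newton polynomials in the Stiefel--Whitney classes. We define
\[
\kappa(M)=\sum_{j=1}^nF'(t_j)=\sum_{i=0}^{n-1}(n-i)\,w_i\,s_{n-1-i}\ \in H^{n-1}(M;\Z_2).
\]
Since $s_{2j}=s_j^2$, for odd $n$ this reads
\begin{equation}\label{kappaodd}
\kappa(M)=w_{n-1}+\sum_{j=1}^{(n-1)/2}w_{n-1-2j}\,s_j^2 .
\end{equation}

\begin{lemma}\label{kappa}
The integral of $w_{2n-2}(2\xi)$ along the fibres of $\pi$ is $\kappa(M)$. In particular, $\kappa(M)=0$ if $M$ has an almost $2$-polysymplectic structure.
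\end{lemma}

\begin{proof}
By \eqref{bundles}, $w_{n-1}(\xi)=\sum_j\prod_{i\neq j}(x+t_i)=F'(x)$, and so $w_{2n-2}(2\xi)=F'(x)^2$. The fibre integral of a polynomial $g(x)$ is the coefficient of $t^{n-1}$ in the remainder of $g(t)$ modulo $F(t)$. By Lagrange interpolation, this coefficient is $\sum_jg(t_j)/F'(t_j)$. Now take $g=(F')^2$.
\end{proof}

This condition can fail on orientable manifolds. Let $W=SU(3)/SO(3)$ be the Wu manifold, for which $\langle w_2w_3,[W]\rangle=1$. Complex conjugation is an involution of $W$ whose derivative at the base point is $-\mathrm{Id}$, so it reverses the orientation. Combining it with the antipodal map of $S^2$, we obtain an orientable manifold
\begin{equation}\label{seven}
M^7=(S^2\times W)/\Z_2 ,
\end{equation}
which fibres over $\RP^2$ with fibre $W$. Let $a$ be the pull-back of the generator of $H^1(\RP^2;\Z_2)$.

On an orientable $7$-manifold the total Wu class is $1+v_2$, and hence $w_6=0$. Moreover $s_1=s_2=0$ and $s_3=w_3$, so $\kappa(M^7)=w_3^2$. Since $Sq^1$ vanishes on $H^6(M^7;\Z_2)$,
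\[
0=Sq^1(a\,w_2w_3)=a^2w_2w_3+a\,w_3^2 .
\]
The class $a^2$ is dual to a fibre, whose normal bundle is trivial. Therefore
\[
\langle a\,\kappa(M^7),[M^7]\rangle=\langle w_2w_3,[W]\rangle=1 .
\]
Consequently, any two $2$-forms on $M^7$, closed or not, have a common null vector at some point.

\section{The $h$-principle for polysymplectic structures}\label{sec3}

In this section we show that, for $k\geq2$, requiring the forms to be closed does not affect the existence problem.

Let $X\to M$ be a vector bundle. A \emph{principal subspace} of $J^1X$ is the affine space of $1$-jets at a point with a prescribed value and a prescribed derivative along a given hyperplane. An open subset of an affine space is \emph{ample} if the convex hull of each of its connected components is the whole space; the empty set is ample. We use Gromov's theorem of convex integration (see \cite[\S2.4]{Gr} or \cite[Theorem 18.4.1]{EM}):
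\begin{quote}
\emph{Let $\mathcal R\subset J^1X$ be an open set which meets every principal subspace in an ample set. Then $\theta\mapsto j^1\theta$ is a weak homotopy equivalence from the space of sections of $X$ with $1$-jet in $\mathcal R$ to the space of sections of $\mathcal R\to M$.}
\end{quote}

The verification of ampleness depends on the common kernel of the restrictions of the forms to a hyperplane. This is the subspace by which one divides in polysymplectic reduction \cite[\S3.1]{MRSV}.

\begin{lemma}\label{ample}
Let $V=\R e\oplus\tau$ have dimension $n\geq2$, and let $\lambda\in V^*$ satisfy $\lambda(e)=1$ and $\lambda|_\tau=0$. Fix $\beta^1,\dots,\beta^k\in\Lambda^2\tau^*$, with $k\geq2$. Then the set $\mathcal A$ of those $\zeta\in(\tau^*)^k$ for which the forms $\beta^A+\lambda\wedge\zeta^A$ have no common kernel is ample.
\end{lemma}

\begin{proof}
Put $K=\bigcap_A\ker\beta^A\subset\tau$. A vector $te+v$, with $v\in\tau$, lies in the common kernel if and only if
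\[
\imath_v\beta^A+t\zeta^A=0,\qquad \zeta^A(v)=0,\qquad A=1,\dots,k .
\]
Separating the cases $t=0$ and $t\neq0$, we see that the complement of $\mathcal A$ is $\mathcal B_0\cup\mathcal B_1$, where
\[
\mathcal B_0=\{\zeta \mid \zeta|_K\colon K\to\R^k\text{ is not injective}\},\qquad
\mathcal B_1=\{\imath_v\beta\mid v\in\tau\}.
\]

If $K=0$, then $n-1\geq2$, the set $\mathcal B_0$ is empty, and $\mathcal B_1$ is a linear subspace of codimension $(k-1)(n-1)\geq2$. Thus $\mathcal A$ is open, dense and connected, and hence ample.

If $K\neq0$, the elements of $\mathcal B_1$ vanish on $K$, so $\mathcal B_1\subset\mathcal B_0$. Then $\mathcal A$ is the inverse image, under a linear surjection, of the set $\mathcal I$ of injective maps $K\to\R^k$. It suffices to see that $\mathcal I$ is ample. It is empty if $\dim K>k$, and its complement has codimension at least two if $\dim K<k$.

Finally, suppose that $\dim K=k$. Each of the two components of $\mathcal I$ is an open cone, invariant under the diagonal matrices with entries $\pm1$ and determinant $1$. As $k\geq2$, the average of these matrices is zero. The convex hull of each component is therefore an open cone containing $0$, which is the whole space.
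\end{proof}

\begin{theorem}\label{hp}
Let $k\geq2$ and $c\in H^2(M;\R^k)$. Every almost $k$-polysymplectic structure on $M$ is homotopic to a $k$-polysymplectic structure of class $c$. The latter is unique up to homotopy through $k$-polysymplectic structures of class $c$.
\end{theorem}

\begin{proof}
Choose a closed form $\sigma$ representing $c$, and put $X=(T^*M)^k$. The assignment $j^1\theta\mapsto\sigma+d\theta$ is a surjective affine bundle map $D\colon J^1X\to(\Lambda^2T^*M)^k$. Let $\mathcal R$ be the complement of $D^{-1}(\Sigma)$. The fibres of $D$ are affine spaces, so almost polysymplectic structures, and homotopies of them, lift to sections of $\mathcal R$. The lifts at the ends of a homotopy can be prescribed.

Along a principal subspace with hyperplane $\ker\lambda$, the forms $\sigma^A+d\theta^A$ change by arbitrary terms $\lambda\wedge\zeta^A$. Hence $\mathcal R$ meets this subspace in the inverse image of the set of Lemma \ref{ample} under an affine surjection. Both assertions now follow from Gromov's theorem.
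\end{proof}

Together with Proposition \ref{three}, this gives:

\begin{corollary}\label{kthree}
If $k\geq3$, every class in $H^2(M;\R^k)$ contains a $k$-polysymplectic structure.
\end{corollary}

\section{Existence of $2$-polysymplectic structures}\label{sec4}

By Theorem \ref{hp}, the question which remains is the following:
\begin{center}
\emph{Which closed manifolds have two $2$-forms with no common kernel?}
\end{center}
Throughout this section $M$ is closed, and we keep the notation of Section \ref{first}.

\subsection{The complete obstruction}

Consider the virtual bundle $\Phi=2\xi-TP$ on $P$. Let $\Omega_1(P;\Phi)$ be the bordism group of closed curves $g\colon Z\to P$, not necessarily connected, endowed with a \emph{framing}, that is, a stable isomorphism $TZ\oplus g^*(2\xi)\cong g^*TP$. The zero set of a transverse section of $2\xi$ is such a curve, framed by the derivative of the section. Its class
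\[
o(M)\in\Omega_1(P;\Phi)
\]
does not depend on the section. The proof of the next result follows the method used in \cite{Ko} for vector bundle monomorphisms.

\begin{prop}\label{complete}
If $n\geq5$, then $M$ has an almost $2$-polysymplectic structure if and only if $o(M)=0$.
\end{prop}

\begin{proof}
The condition is necessary, because $s_\omega$ has no zeros when $\omega$ is almost polysymplectic.

For the converse, we first describe the normal bundle of $\Sigma$ in $\mathcal E=(\Lambda^2T^*M)^2$. Let $\omega\in\Sigma\setminus\Sigma'$ have common kernel $L$, and let $A_1,A_2$ be its skew endomorphisms. The vertical derivative of $s_\omega$ at $L$ is the map
\[
d_\omega\colon\xi_L\longrightarrow2\xi_L,\qquad u\longmapsto(A_1u,A_2u),
\]
which is injective. Denote its cokernel by $N_\omega$; it has dimension $n-1$. For fixed $L$, the linear map $\omega\mapsto s_\omega(L)$ is onto $2\xi_L$. Hence the set of pairs $(\omega,L)$ with $s_\omega(L)=0$ is a manifold. Its projection to $\mathcal E$ is proper and, over $\mathcal E\setminus\Sigma'$, it is an injective immersion. Thus $\Sigma\setminus\Sigma'$ is a submanifold with normal bundle $N$.

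By Lemma \ref{codim}, a generic section $\omega$ of $\mathcal E$ misses $\Sigma'$ and is transverse to $\Sigma$. Then $s_\omega$ is a transverse section, and its zero set projects diffeomorphically onto the curve $Z=\omega^{-1}(\Sigma)$. Using $d_\omega$ to cancel one copy of $\xi$, its framing becomes the isomorphism $\nu_Z\cong N$ given by the derivative of $\omega$, where $\nu_Z$ is the normal bundle of $Z$ in $M$.

Suppose that $o(M)=0$, and let $g\colon B\to P$ be a framed surface with boundary $Z$. Since $n\geq5$, we may assume that $\pi\circ g$ is an embedding. The value $g(b)$ is a line $L_b$ in $T$. By Lemma \ref{codim}, the pairs of forms on $L_b^\perp$ with a common kernel have codimension at least $n-2>2$. Therefore $\omega|_Z$ extends to a section $\omega_B$ of $\mathcal E$ over $B$ whose common kernel at $b$ is exactly $L_b$. In particular, $N$ is defined over $B$.

Choose a function $u\geq0$ on $B$ which vanishes exactly on $Z$, with $du\neq0$ there, and identify $B$ with the graph of $u$ in $M\times[0,\infty)$. The framing of $B$ is a stable isomorphism $\nu_B\cong N$ extending $\nu_Z\cong N$. As the rank $n-1$ exceeds $\dim B+1$, we may take it to be a genuine isomorphism. We can then construct a section $\Theta$ of the pull-back of $\mathcal E$ to $M\times[0,\infty)$ such that:
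\begin{itemize}
\item $\Theta=\omega$ on $M\times\{0\}$, and $\Theta=\omega_B$ on $B$;
\item the derivative of $\Theta$ along $B$ induces the isomorphism $\nu_B\cong N$.
\end{itemize}
By transversality, $\Theta^{-1}(\Sigma)$ coincides with $B$ in a neighbourhood of $(M\times\{0\})\cup B$.

Let $\bar u\colon M\to\R$ be equal to $u$ on $\pi(g(B))$ and to zero elsewhere, and put
\[
C=\{(y,t)\mid 0\leq t\leq\bar u(y)\}.
\]
Outside $(M\times\{0\})\cup B$, the compact set $C$ is a manifold of dimension $3<n-1$. After a small perturbation of $\Theta$ away from $(M\times\{0\})\cup B$, there is therefore a neighbourhood $U$ of $C$ with $\Theta^{-1}(\Sigma)\cap U=B$. The function $\bar u$ is upper semicontinuous, so a partition of unity gives a smooth function $h>\bar u$ with $\{(y,t)\mid 0\leq t\leq h(y)\}\subset U$. The graph of $h$ lies in $U\setminus B$. Hence $y\mapsto\Theta(y,h(y))$ is an almost $2$-polysymplectic structure.
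\end{proof}

Next we study the group in which the obstruction lies. By \eqref{bundles}, $\Phi$ is stably $L\otimes T-T$, and so
\begin{equation}\label{sw}
w_1(\Phi)=nx,\qquad w_2(\Phi)=\tbinom n2x^2+xw_1 .
\end{equation}
Let $\Z_\Phi$ be the orientation system of $\Phi$. The Atiyah--Hirzebruch spectral sequence gives an exact sequence
\begin{equation}\label{exact}
\Z_2\longrightarrow\Omega_1(P;\Phi)\stackrel{H}{\longrightarrow}H_1(P;\Z_\Phi)\longrightarrow0 .
\end{equation}
The image of $\Z_2$ is generated by the class $\delta$ of a circle mapped to a point, with the non-bounding framing.

\begin{lemma}\label{group}
Let $n\geq5$ be odd.
\begin{enumerate}
\item Reduction modulo $2$ followed by $\pi_*$ identifies $H_1(P;\Z_\Phi)$ with $H_1(M;\Z_2)$, and $H(o(M))$ is Poincar\'e dual to $\kappa(M)$.
\item If $n\equiv3\pmod4$, then $\delta=0$.
\item If $n\equiv1\pmod4$ and $M$ is orientable, then $\Phi-L$ is spin. Each of its spin structures determines a homomorphism $\mu\colon\Omega_1(P;\Phi)\to\Z_2$ with $\mu(\delta)=1$.
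\end{enumerate}
\end{lemma}

\begin{proof}
(1) The system $\Z_\Phi$ is nontrivial on the fibre $\RP^{n-1}$, whose homology with these coefficients is $\Z_2$ in degree $0$ and zero in degree $1$. The identification follows from the Serre spectral sequence, and the second assertion from Lemma \ref{kappa}.

(2) On a plane $\RP^2$ contained in a fibre, $T\RP^2\oplus\Phi$ is stably $(n+3)L$. This bundle has $w_1=0$ and $w_2\neq0$. Hence it is stably trivial on the complement of an open disc, and no trivialization extends over the disc. So this complement is a framed surface whose boundary represents $\delta$.

(3) The first assertion follows from \eqref{sw}. Fix a spin structure on $\Phi-L$. A framing of a curve $Z$ then gives a spin structure on $TZ\oplus L$. In particular $L|_Z$ is trivial, and $Z$ becomes a spin curve. Let $\mu(Z)$ be the number, modulo $2$, of its non-bounding components; it does not depend on the trivialization of $L|_Z$. On a framed surface $B$ we obtain a spin structure on $TB\oplus L$, which is a $\mathrm{Pin}^-$ structure on $B$. Since the non-bounding circle generates $\Omega_1^{\mathrm{Pin}^-}=\Z_2$ (see \cite{KT}), $\mu$ is a bordism invariant.
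\end{proof}

\subsection{Computation of the obstruction for orientable manifolds}

Lemma \ref{group} settles the case $n\equiv3\pmod4$. We treat the other dimensions in two steps, using the results of Appendix \ref{app}.

\medskip
\noindent$\bullet$ {\sc Step 1.} Even dimensions.

\begin{prop}\label{even}
If $M$ is orientable and $n\geq6$ is even, then $o(M)=0$.
\end{prop}

\begin{proof}
By \eqref{bundles}, $\xi$ is orientable, of odd rank $n-1$, and
\[
w_1(P)=0,\qquad w_2(P)=\tbinom n2x^2 .
\]
As $x^2$ is the reduction of $c_1(L\otimes\C)$, the manifold $P$ is spin$^c$. The system $\Z_\Phi$ is trivial. Let $j\colon Z\to P$ be the zero curve of a transverse section of $2\xi=\xi\otimes\C$. Then $j_!(1)$ is the Euler class of $\xi\otimes\C$ in complex $K$-theory, which vanishes by Lemma \ref{euler}(1). By Lemma \ref{curve}, $Z$ is null-homologous. Hence \eqref{exact} shows that $o(M)$ is either $0$ or $\delta$.

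The bundle $2\xi$ is spin, so each framed curve $g$ has a Gysin map in real $K$-theory. The assignment $g\mapsto g_!(1)$ is a homomorphism
\[
\Omega_1(P;\Phi)\longrightarrow KO^{2n-2}(P).
\]
It sends $o(M)$ to the Euler class $e(2\xi)$, and $\delta$ to $i_!(\eta)$, where $i$ is the inclusion of a point. It remains to prove that $e(2\xi)\neq i_!(\eta)$.

Suppose that $n\equiv0\pmod4$. Then $P$ is spin; let $p$ be its projection onto a point. We have $p_!i_!(\eta)=\eta\neq0$. On the other hand, Lemma \ref{euler}(3) gives $e(2\xi)=\eta^2\rho$ with $\rho\in KO^{2n}(P)$. Since $\dim P=2n-1$, the class $p_!(\rho)$ lies in $KO^1(\mathrm{pt})=0$. Thus $p_!\,e(2\xi)=0$.

Suppose that $n\equiv2\pmod4$. Then $e(2\xi)=0$ by Lemma \ref{euler}(2). Choose $m\equiv1\pmod8$ with $m>2n$, and let $f\colon P\to\RP^m$ classify $L$. The manifold $\RP^m$ is orientable and $f^*w_2(\RP^m)=x^2=w_2(P)$, so $f$ has a Gysin map in real $K$-theory. The class $f_!i_!(\eta)$ is nonzero by Lemma \ref{adams}, and hence $i_!(\eta)\neq0$.
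\end{proof}

\medskip
\noindent$\bullet$ {\sc Step 2.} Dimensions $n\equiv1\pmod4$.

\smallskip
Assume that $M$ is orientable and $n\geq5$. Since $n$ is odd, $M$ has a unit vector field $X$. Write $T=\R X\oplus E$, where $E$ is oriented, of rank $r=n-1\equiv0\pmod4$.

The manifold $P$ contains two disjoint submanifolds: the copy of $M$ formed by the lines $\R X$, and the hypersurface $Q$ formed by the lines in $E$. If $\xi_Q$ is the vertical tangent bundle of $Q\to M$, then
\[
\xi|_M=E,\qquad \xi|_Q=\xi_Q\oplus L,
\]
where $L$ is the normal bundle of $Q$. Choosing transverse sections, we consider
\begin{itemize}
\item the zero curve $Z_1\subset M$ of a section of $E$;
\item the zero surface $S\subset Q$ of a section of $2\xi_Q$;
\item the zero curve $Z_2\subset S$ of a section of $L$.
\end{itemize}

\begin{lemma}\label{split}
For every choice of $X$ and of the section of $E$, we have $o(M)=[Z_1]$.
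\end{lemma}

\begin{proof}
The fibrewise gradient of the function $\R v\mapsto\langle v,X\rangle^2/|v|^2$ is a section $s$ of $\xi$ which vanishes exactly on $M\cup Q$. It is transverse along $M$. Near $Q$ the splitting $\xi=\xi_Q\oplus L$ extends along the normal geodesics of the fibres, and $s$ is a transverse section of the summand $L$.

Add to $s$ an extension, supported near $Q$ and with values in $\xi_Q$, of the first component of the section defining $S$. As a second section of $\xi$, take any extension of the remaining sections chosen above. We obtain a transverse section of $2\xi$ with zero set $Z_1\cup Z_2$. Thus $o(M)=[Z_1]+[Z_2]$, and we must show that $[Z_2]=0$.

We have $TQ\oplus\R\cong T\oplus(L\otimes E)$. Therefore $Q$ is a spin manifold of dimension $2r$, and $\xi_Q$ is orientable, of rank $r-1\equiv3\pmod4$. Moreover
\[
(\Phi-L)|_Q=2\xi_Q-TQ .
\]
So the spin structure used to define $\mu$ gives a spin structure $\sigma$ on $Q$, and then one on $S$. Let $q\colon H^1(S;\Z_2)\to\Z_2$ be the associated quadratic form (see Appendix \ref{app}). The spin structure on $TZ_2\oplus L=TS|_{Z_2}$ given by the framing of $Z_2$ is that of $S$, and $Z_2$ is dual to $x$. Hence $\mu(Z_2)=q(x)$.

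By Lemma \ref{euler}(3), $e(2\xi_Q)=\eta^2\rho$ with $\rho\in KO^{2r}(Q)$. If $p$ is the projection of $Q$ onto a point, then
\[
\mathrm{Arf}(S,\sigma)\,\eta^2=p_!\,e(2\xi_Q)=p_!(\rho)\,\eta^2 .
\]
The same formula holds for every spin structure $\sigma+a$, with $a\in H^1(Q;\Z_2)$, and the integer $p_!(\rho)$ does not depend on $a$. By \eqref{arf}, it follows that $q(a|_S)=0$ for all such $a$. In particular $\mu(Z_2)=0$, and
\[
\langle a,[Z_2]\rangle=\langle ax,[S]\rangle=q(a+x)+q(a)+q(x)=0
\]
for every $a\in H^1(M;\Z_2)$. By Lemma \ref{group}(1), $H([Z_2])=0$. Thus $[Z_2]$ is a multiple of $\delta$ on which $\mu$ vanishes, and so $[Z_2]=0$.
\end{proof}

\begin{prop}\label{one}
If $M$ is orientable, $n\geq5$ and $n\equiv1\pmod4$, then $o(M)=0$ if and only if $M$ has two everywhere independent vector fields.
\end{prop}

\begin{proof}
If there are two such fields, we can take $Z_1$ to be empty, and Lemma \ref{split} gives $o(M)=0$.

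Conversely, suppose that $o(M)=0$. Then $Z_1$ is null-homologous modulo $2$; that is, $w_{n-1}=0$. As $n$ is odd, this class is the primary obstruction to the existence of two independent vector fields. So there are orthonormal fields $X,Y$ outside an open disc $D$. Since $\chi(M)=0$, the field $X$ extends to a unit field on $M$. Extend $Y$ to a transverse section of $E$, so that $Z_1\subset D$.

The obstruction to extending $Y$ without zeros is an element $\varepsilon$ of $\pi_{n-1}(S^{n-2})=\Z_2$. By the Pontryagin construction, $\varepsilon$ is the framed bordism class of $Z_1$ in $D$. Hence Lemma \ref{split} gives $o(M)=\varepsilon\delta$. Since $\delta\neq0$ by Lemma \ref{group}(3), we conclude that $\varepsilon=0$.
\end{proof}

We can now collect the above results in the following existence theorem.

\begin{theorem}\label{main}
Let $M$ be a closed orientable manifold of dimension $n\geq2$, and let $c\in H^2(M;\R^2)$.
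\begin{enumerate}
\item If $n$ is even, $M$ has a $2$-polysymplectic structure of class $c$.
\item If $n\equiv1\pmod4$, it has one if and only if it has two everywhere independent vector fields. Equivalently,
\[
w_{n-1}=0\qquad\text{and}\qquad\sum_i\dim H^{2i}(M;\R)\equiv0\pmod2 .
\]
\item If $n\equiv3\pmod4$, it has one if and only if $\kappa(M)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{hp}, it is enough to consider almost $2$-polysymplectic structures.

If $n=2$, take an area form and any other form. If $n=3$, the manifold has a global coframe $e^1,e^2,e^3$; then $\kappa(M)=0$, and we take $e^1\wedge e^2$ and $e^1\wedge e^3$. If $n=4$, a generic section $(\omega^1,\omega^2)$ of the bundle $\Lambda^+\oplus\Lambda^-$, of rank six, has no zeros. It is almost polysymplectic, since a nonzero self-dual or anti-self-dual form is nondegenerate.

For $n\geq5$ we apply Proposition \ref{complete}. Item (1) follows from Proposition \ref{even}, and item (3) from \eqref{exact} and Lemma \ref{group}. Item (2) follows from Proposition \ref{one}; the equivalence of the two conditions stated there is the theorem on two vector fields in these dimensions \cite{AD,Th}.
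\end{proof}

\begin{remark}{\rm
For $n\geq7$, the proof of item (3) does not use orientability.
}\end{remark}

\subsection{Examples}

Denote by $k(M)$ the least $k$ for which $M$ is $k$-polysymplectic. Corollary \ref{kthree} says that $k(M)\leq3$.

\subsubsection{Spheres}
Among the spheres of dimension $n\geq2$, only $S^2$ is symplectic. Therefore $k(S^2)=1$, $k(S^n)=3$ if $n\equiv1\pmod4$, and $k(S^n)=2$ in all the other cases.

\subsubsection{Simply connected manifolds}
If $M$ is closed and simply connected, then $H^{n-1}(M;\Z_2)=0$. Hence $k(M)=3$ if and only if $n\equiv1\pmod4$ and the sum of the even Betti numbers of $M$ is odd. For instance, a closed simply connected $5$-manifold is $2$-polysymplectic if and only if its second Betti number is odd.

\subsubsection{Products with complex projective spaces}
Let $M^7$ be the manifold \eqref{seven}, and let $F_1,F_2$ be the polynomials of Section \ref{first} for $M^7$ and $\CP^{2j}$, with formal roots $t_i$ and $t'_l$. Then
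\[
\kappa(M^7\times\CP^{2j})=\sum_iF_1'(t_i)F_2(t_i)+\sum_lF_2'(t_l')F_1(t_l').
\]
For degree reasons, only the two top Stiefel--Whitney classes of the undifferentiated factor contribute to each sum. Since $w_6$ and $w_7$ vanish on $M^7$, the result is $\kappa(M^7)\,w_{4j}(\CP^{2j})\neq0$. Thus closed orientable manifolds with $k(M)=3$ exist exactly in the odd dimensions $n\geq5$.

\section{$k$-contact structures on torus bundles}\label{sec5}

A \emph{$k$-contact form} on a manifold $Y$ is an $\R^k$-valued $1$-form $\vartheta$ such that $\ker\vartheta$ is a nonzero distribution of corank $k$ and $TY=\ker\vartheta\oplus\ker d\vartheta$ (see \cite{GGMRR,LRS}).

\begin{corollary}
Let $Y\to M$ be a principal bundle whose structure group is the torus of dimension $k$. If $k\geq3$, it has a connection form which is $k$-contact. If $k=2$ and $M$ is closed and orientable, it has one if and only if $M$ satisfies the condition of Theorem \ref{main}. In particular, the answer does not depend on the bundle.
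\end{corollary}

\begin{proof}
The kernel of a connection form $\vartheta$ is the horizontal distribution, and $d\vartheta$ is the pull-back of the curvature. So $\vartheta$ is $k$-contact if and only if its curvature is $k$-polysymplectic. Every closed form cohomologous to a curvature form is itself a curvature form. The result follows from Corollary \ref{kthree} and Theorem \ref{main}.
\end{proof}

\section{Conclusions and further questions}

We have seen that, for $k\geq2$, the existence of a $k$-polysymplectic structure is a homotopical question, in which the cohomology class plays no role. Three closed $2$-forms always suffice, and Theorem \ref{main} determines the closed orientable manifolds on which two suffice.

Two related problems are not settled here. For closed non-orientable manifolds of dimension at least five, $o(M)$ is still the only obstruction, but we have reduced it to characteristic classes only when $n\equiv3\pmod4$. Secondly, the structures obtained by convex integration need not be locally isomorphic to the canonical structure on a sum of cotangent bundles. The existence problem for structures with such local coordinates, as considered in \cite{Aw}, involves a foliation with affine leaves and requires other methods.

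\appendix
\section{Euler classes in $K$-theory}\label{app}

\subsection{Gysin maps}

Let $f\colon X\to Y$ be a map of closed manifolds. A spin structure on $f^*TY-TX$ defines a Gysin map
\[
f_!\colon KO^i(X)\longrightarrow KO^{i+\dim Y-\dim X}(Y),
\]
and a spin$^c$ structure defines one in complex $K$-theory. These maps are functorial and linear over the coefficient ring, and $f_!(1)$ depends only on the bordism class of $f$. If $f$ is the inclusion of the zero set of a transverse section of a spin (or complex) vector bundle, then $f_!(1)$ is the Euler class of the bundle.

We denote by $\eta$ the generator of $KO^{-1}(\mathrm{pt})=\Z_2$. The group $KO^{-2}(\mathrm{pt})=\Z_2$ is generated by $\eta^2$, while $KO^1(\mathrm{pt})=KO^2(\mathrm{pt})=0$. Let $p$ be the projection of a closed spin manifold $X$ onto a point. For $\rho\in KO^{\dim X}(X)$, the integer $p_!(\rho)$ is given by the cohomological index formula, so it does not depend on the spin structure compatible with a given orientation. For the non-bounding circle, $p_!(1)=\eta$. We refer to \cite{LM} for the Thom classes and the index theorem behind these facts.

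For a spin surface $(S,\sigma)$ we have $p_!(1)=\mathrm{Arf}(S,\sigma)\,\eta^2$. Given $a\in H^1(S;\Z_2)$, let $q(a)$ be the number, modulo $2$, of non-bounding components of an embedded curve dual to $a$. Then (see \cite{At71,Jo})
\begin{equation}\label{arf}
\begin{aligned}
q(a+b)&=q(a)+q(b)+\langle ab,[S]\rangle,\\
\mathrm{Arf}(S,\sigma+a)&=\mathrm{Arf}(S,\sigma)+q(a).
\end{aligned}
\end{equation}

\subsection{The double of a bundle of odd rank}

Let $\zeta$ be an oriented vector bundle of rank $d$ on a closed manifold $X$. The homomorphisms $SO(d)\to SU(d)\to Spin(2d)$ give $2\zeta=\zeta\otimes\C$ a canonical spin structure, and hence an Euler class $e(2\zeta)\in KO^{2d}(X)$.

\begin{lemma}\label{euler}
Suppose that $d$ is odd.
\begin{enumerate}
\item The Euler class of $\zeta\otimes\C$ in complex $K$-theory is zero.
\item If $d\equiv1\pmod4$, then $e(2\zeta)=0$.
\item If $d\equiv3\pmod4$, then $e(2\zeta)=\eta^2\rho$ for some $\rho\in KO^{2d+2}(X)$.
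\end{enumerate}
\end{lemma}

\begin{proof}
The class in (1) is the complexification of $\Lambda^{\mathrm{even}}\zeta-\Lambda^{\mathrm{odd}}\zeta$, and the Hodge operator identifies these two bundles.

Put $G=SO(d)$. The spin representation $2\R^d$ of $G$ has an equivariant Thom class \cite{At68}. So $e(2\zeta)$ is the image of an element of $KO_G^{2d}(\mathrm{pt})$ under the $KO^*(\mathrm{pt})$-linear map defined by the frame bundle of $\zeta$. As $d$ is odd, all the irreducible representations of $G$ are of real type, and therefore (see \cite[\S8]{AS})
\[
KO_G^{2d}(\mathrm{pt})=RO(G)\otimes KO^{2d}(\mathrm{pt}).
\]
If $d\equiv1\pmod4$, then $2d\equiv2\pmod8$ and this group is zero. If $d\equiv3\pmod4$, then $2d\equiv-2\pmod8$ and all its elements are divisible by $\eta^2$.
\end{proof}

\subsection{Two non-vanishing results}

\begin{lemma}\label{curve}
Let $X$ be a closed spin$^c$ manifold and $j\colon Z\to X$ a closed oriented curve. If $j_!(1)=0$ in complex $K$-theory, then $j_*[Z]=0$ in $H_1(X;\Z)$.
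\end{lemma}

\begin{proof}
Otherwise, some homomorphism $H_1(X;\Z)\to\Z_m$ sends $j_*[Z]$ to the residue of an integer $b$ not divisible by $m$. For large $N$, this homomorphism is induced by a map $f$ from $X$ to the lens space $Y=S^{2N+1}/\Z_m$, which is spin$^c$. Let $\mathcal H$ be the standard complex line bundle on $Y$, and put $t=1-\mathcal H$. Then \cite[\S2.7]{At67}
\[
K^0(Y)=\Z[t]\big/\big(t^{N+1},\,(1-t)^m-1\big).
\]
The group $\Omega_1^{\mathrm{Spin}^c}(Y)=H_1(Y;\Z)$ is generated by a coordinate circle, which is the zero set of a section of $N\mathcal H$. Hence $0=f_!j_!(1)=\pm b\,t^N$. Since the lowest term of $(1-t)^m-1$ is $-mt$, this forces $m$ to divide $b$, a contradiction.
\end{proof}

\begin{lemma}\label{adams}
Let $m\equiv1\pmod8$, $m>1$, and let $i$ be the inclusion of a point in $\RP^m$. Then $i_!(\eta)\neq0$ in $KO^{m-1}(\RP^m)$.
\end{lemma}

\begin{proof}
By Bott periodicity, $i_!(\eta)$ corresponds to the pull-back of the generator of $\widetilde{KO}(S^m)=\Z_2$ under the map $\RP^m\to\RP^m/\RP^{m-1}=S^m$. So it generates the kernel of the restriction $\widetilde{KO}(\RP^m)\to\widetilde{KO}(\RP^{m-1})$. By \cite[Theorem 7.4]{Ad}, the first of these finite groups has twice the order of the second.
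\end{proof}

\end{document}
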